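\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[totalwidth=410pt, totalheight=620pt]{geometry}
\newcommand{\g}{{\bf g}}
\newcommand{\h}{{\bf h}}
\newcommand{\n}{{\bf n}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\We}{{\mathcal W}}
\newcommand{\Oi}{{\mathcal O}_{int}}
\newcommand{\TD}{\widehat{T}}
\newcommand{\iB}[2]{\left(#1\mid#2\right)}
\newcommand{\Proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\mbox{}\hfill$\square$\par\medskip}
\newcommand{\topic}[1]{\medskip\noindent{\bf #1:}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\begin{document}

\title{Determining the Tannaka monoid of a Kac-Moody algebra\\ by the Casimir operator}
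\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $\g$ be a symmetrizable Kac-Moody algebra over a field $\F$ of characteristic zero, and let $M$ be the Tannaka monoid of the integrable $\g$-modules in the category $\mathcal O$, taken with their full duals. C. Mokler proved that $M$ is generated by the formal Kac-Moody group and the toric monoid of the Tits cone, that this group is the open dense unit group of $M$, and that the Lie algebra of $M$ is the formal Kac-Moody algebra. His proof rests on his earlier work on the algebra of strongly regular functions, and on the geometry of the Kostant cones.

We give a short direct proof. It uses textbook facts on Kac-Moody algebras and no structure theory of Kac-Moody groups. The elements of $M$ and of its Lie algebra commute with the Casimir operator of a tensor product. Both are determined by contracting this relation with a linear form on one factor.
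\end{abstract}

\section*{Introduction}
A simply connected split semisimple group can be recovered from the finite-dimensional modules of its Lie algebra. It consists of the endomorphisms of the forgetful functor which respect tensor products. For a symmetrizable Kac-Moody algebra $\g$ one can apply the same construction to the category $\Oi$ of integrable modules in $\mathcal O$. In general this category is not closed under taking duals, and the result is only a monoid.

C. Mokler set up this reconstruction in \cite{M1} and \cite{M3}. The case of restricted duals is the subject of \cite{M1}. The monoid $M$ belonging to the full duals is determined in Theorem 4.6, Corollary 4.7, and Theorem 4.14 of \cite{M4}, as follows. It is generated by the formal unipotent group $U_f$, the negative real root groups, and the toric monoid $\TD$ of the Tits cone. Its unit group is the formal Kac-Moody group $G_f$, which is Zariski open. The minimal Kac-Moody group is dense. The Lie algebra of $M$ is the formal Kac-Moody algebra $\g_f$.

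The proof in \cite{M4}, the only one known to us, is indirect. The upper bound for $M$ is a certain closure of the minimal Kac-Moody group. This closure is taken from \cite{M2}, where the $\F$-valued points of the algebra of strongly regular functions are classified on the basis of \cite{M1}. The openness of the unit group is derived from the Birkhoff decomposition and from \cite{KP}. The computation of the Lie algebra uses the coordinate ring of the big cell, the theorem of D. Peterson and V. G. Kac on Kostant cones \cite{PK}, and the tangent spaces of these cones found in \cite{M1}.

In the present paper we prove the same statements without any of these results. Section \ref{pre} contains the definitions and the four facts which we quote from Kac's book. Section \ref{prim} contains three elementary lemmas on highest weight modules.

The main step is in Section \ref{cas}. Contracting the Casimir operator with a vector $v$ and a linear form $\phi$ gives an element $\omega(\phi,v)$ of $\g_f$, and every $m\in M$ satisfies
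\[
  \omega(\phi,mv)\,m=m\,\omega(\phi m,v).
\]
For suitable $v$ and $\phi$ this says that $m$ intertwines two elements of the formal Borel subalgebra. Passing to their semisimple parts, we move $m$ inside $G_fmG_f$ until it commutes with a dominant element of the Cartan subalgebra.

In Section \ref{main} we conclude that every double coset $G_fmG_f$ contains an idempotent of $\TD$. This determines the monoid (Theorem \ref{monoid}) and its unit group (Corollary \ref{units}). The infinitesimal form of the identity determines the Lie algebra (Theorem \ref{lie}). The descriptions of the coordinate ring in Section 4.2 of \cite{M4} are separate results, which we do not need. We only note that the first of them is obtained on the way.

Several ideas are borrowed. The use of the Casimir operator of a tensor square to describe highest weight orbits is due to B. Kostant and W. Lichtenstein \cite{Li}, and for Kac-Moody algebras to Peterson and Kac \cite{PK}. The map $\omega$ is the usual moment map. Conjugating an element common to two Borel subalgebras from both sides is the method of Harish-Chandra's proof of the Bruhat lemma \cite{HC}. Lemma \ref{lift} is the classical description of highest weight vectors in a tensor product \cite{PRV}. Special sets and the corresponding faces of the Tits cone go back to E. Looijenga \cite{Lo} and P. Slodowy. A decomposition into double cosets of idempotents was conjectured by Slodowy, announced by Peterson, and proved by Mokler; see \cite{M1} and \cite{M2}. Our contribution is the observation that the displayed identity provides the input for Harish-Chandra's method for every $m\in M$, invertible or not.

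\tableofcontents

\section{Preliminaries}\label{pre}

\topic{The Kac-Moody algebra}
Throughout, $\F$ is a field of characteristic zero, and $(a_{ij})_{i,j\in I}$ is a symmetrizable generalized Cartan matrix with $I$ finite. As in \cite{M1}, fix a realization by dual lattices $H$ and $P$, with simple coroots $h_i\in H$, simple roots $\al_i\in P$, and fundamental weights $\La_i\in P$. Thus $\al_i(h_j)=a_{ji}$ and $\La_i(h_j)=\delta_{ij}$. Let $\g=\n^-\oplus\h\oplus\n$ be the Kac-Moody algebra, with $\h=H\otimes_\Z\F$, Chevalley generators $e_i$, $f_i$, positive roots $\Delta^+$, real roots $\Delta_{re}=\Delta_{re}^+\cup\Delta_{re}^-$, and Weyl group $\We$.

Let $\iB{\;}{\;}$ be the standard nondegenerate invariant form. On $\h^*$ it is $\We$-invariant, and $\iB{\la}{\al_i}$ is a positive rational multiple of $\la(h_i)$. For $\la\in\h^*$ define $\la^\sharp\in\h$ by $\mu(\la^\sharp)=\iB{\la}{\mu}$, $\mu\in\h^*$. Let $P^+\subseteq P$ be the set of dominant weights, and $\rho:=\sum_{i\in I}\La_i$. For $J\subseteq I$ and $\La\in P^+$ put
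\[
  P_J:=\{\la\in P\mid \la(h_j)=0\mbox{ for } j\in J\},\quad P_J^+:=P_J\cap P^+,\quad
  J(\La):=\{j\in I\mid \La(h_j)=0\}.
\]
The monoid $P_J^+$ generates the group $P_J$, which is a direct summand of $P$.

\topic{The category $\Oi$}
Its objects are the $\g$-modules $V=\bigoplus_{\la\in P}V_\la$ with finite-dimensional weight spaces, whose weights lie below finitely many elements of $\h^*$, and on which all $e_i$, $f_i$ are locally nilpotent. From now on a {\it module} is an object of $\Oi$. Submodules, finite direct sums, and tensor products of modules are modules. A module has only finitely many weights above a given one.

For $\La\in P^+$ let $v_\La$ be a highest weight vector of the irreducible module $L(\La)$. Let $\phi_\La\in L(\La)^*$ take the value $1$ on $v_\La$ and vanish on the other weight spaces. We use the following facts from \cite{K}. They hold over any field of characteristic zero, compare \cite{MP}.
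\begin{itemize}
\item[(K1)] (Theorem 10.7, Corollary 10.4.) Every module is a direct sum of modules $L(\La)$, $\La\in P^+$. In particular, if a nonzero vector of weight $\La$ is killed by $\n$, then $\La\in P^+$ and the vector generates a copy of $L(\La)$. As an $\n^-$-module, $L(\La)$ has the generator $v_\La$ and the defining relations $f_i^{\La(h_i)+1}v_\La=0$, $i\in I$.
\item[(K2)] (Lemma 3.8.) For $w\in\We$ there is a product $n_w$ of operators $\exp(f_i)\exp(-e_i)\exp(f_i)$ such that $n_wV_\la=V_{w\la}$ for all $V$ and $\la$. Hence the $\We$-orbit of a weight has a maximal element, which is dominant. The set of all weights of modules is therefore $\We P^+=X\cap P$, where $X$ is the Tits cone.
\item[(K3)] (Theorem 2.6.) The generalized Casimir operator $C_V$ of a module $V$ commutes with $\g$.
\item[(K4)] (Theorem 4.3, Proposition 4.9.) Let $K\subseteq I$ be connected in the Dynkin diagram. If $K$ is of finite type, then the $e_k$, $f_k$, $k\in K$, generate a finite-dimensional simple Lie algebra $\g_K$. Otherwise there are positive integers $c_k$ with $\al_i(\sum_{k\in K}c_kh_k)\leq 0$ for all $i\in K$.
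\end{itemize}

\topic{The Tannaka monoid and its Lie algebra}
We specialize the definitions of \cite{M3}, Section 2.1, to $\Oi$ and its full duals. Let $Nat$ be the algebra of families $a=(a_V)$ of linear endomorphisms of the modules $V$ which commute with all homomorphisms of modules. In particular, such a family preserves submodules. By (K1) we have $V=\bigoplus_\La Hom_\g(L(\La),V)\otimes L(\La)$ naturally in $V$, so that
\begin{equation}\label{nat}
   Nat\;\cong\;\prod_{\La\in P^+}End(L(\La)).
\end{equation}
We write $av$ for $a_Vv$, and $\phi a$ for $\phi\circ a_V$.

The {\it Tannaka monoid} $M$ consists of the $m\in Nat$ with $m_{L(0)}=id$ and $m_{V\otimes V'}=m_V\otimes m_{V'}$ for all $V$, $V'$. Its coordinate ring $\F[M]$ is the set of the functions $f_{\phi v}(m):=\phi(mv)$, where $V$ is a module, $v\in V$, and $\phi\in V^*$. Their common zero sets are the Zariski closed sets.

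The {\it Lie algebra} $Lie(M)$ consists of the $x\in Nat$ with $x_{L(0)}=0$ and $x_{V\otimes V'}=x_V\otimes id+id\otimes x_{V'}$ for all $V$, $V'$, such that $\delta_x(f_{\phi v}):=\phi(xv)$ is a well defined function on $\F[M]$.

\topic{The formal Kac-Moody algebra and group}
Put $\n_f:=\prod_{\al\in\Delta^+}\g_\al$. The {\it formal Kac-Moody algebra} is $\g_f:=\n^-\oplus\h\oplus\n_f$. Every vector of a module lies in a finite-dimensional $(\h\oplus\n)$-stable subspace, on which $\n$ is nilpotent and almost all $\g_\al$, $\al\in\Delta^+$, vanish. Hence $\g_f$ acts on all modules, and $\n_f$ acts by locally nilpotent operators.

The map $\g_f\to Nat$ is injective, and we treat it as an inclusion. Indeed, its kernel meets $\h$ trivially, because $P^+$ spans $\h^*$. The kernel is an ideal, and it contains the homogeneous components of its elements. If it contained a nonzero $x\in\g_\al$, it would contain $[x,\g_{-\al}]=\F\al^\sharp$.

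The monoid $M$ contains the groups $U_f:=\exp(\n_f)$ and $U_\al:=\exp(\g_\al)$, $\al\in\Delta_{re}$. For a homomorphism of monoids $\chi:X\cap P\to(\F,\cdot)$ it also contains the element $t(\chi)$ which acts on each $V_\la$ by $\chi(\la)$. These elements form the {\it toric monoid} $\TD$. Those coming from characters $P\to\F^\times$ form the torus $T$.

The {\it minimal Kac-Moody group} $G$ is generated by $T$ and the $U_\al$, $\al\in\Delta_{re}$. The {\it formal Kac-Moody group} $G_f$ is generated by $G$ and $U_f$. (The usual models of these groups act faithfully on $\bigoplus_\La L(\La)$, see \cite{M2}, Section 1. This justifies the names, and is not used in any proof below.) We need only one property:
\begin{equation}\label{span}
  \mbox{For every vector $v$ of a module, the linear span of $Gv$ is a submodule.}
\end{equation}
In fact, $\F$ is infinite. So a $T$-stable subspace is $\h$-stable, and a subspace stable under $\exp(\F e_i)$ and $\exp(\F f_i)$ is stable under $e_i$ and $f_i$.

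\section{Highest weight vectors and primitive vectors}\label{prim}

\begin{Lemma}\label{top}
Let $\La\in P^+$, $J=J(\La)$, and $\mu\in P_J^+$.

(a) Every weight $\nu\neq\mu$ of $L(\mu)$ satisfies $\iB{\La}{\mu-\nu}>0$.

(b) If $a\in Nat$ commutes with $\La^\sharp$, then $av_\mu=\theta(\mu)v_\mu$ and $\phi_\mu a=\theta(\mu)\phi_\mu$ for some $\theta(\mu)\in\F$.
\end{Lemma}

\Proof To (a): Since $f_jv_\mu=0$ for $j\in J$, we have $\nu\leq\mu-\al_i$ for some $i\notin J$. Then $\iB{\La}{\mu-\nu}\geq\iB{\La}{\al_i}>0$.

To (b): By (a), the line $\F v_\mu$ is an eigenspace of $\La^\sharp$ on $L(\mu)$, and $\ker\phi_\mu$ is the sum of the other eigenspaces. Both are preserved by $a$.
\qed

The next lemma carries information from highest weight vectors to other weight vectors. For a module $V$ and $\mu\in P^+$ put
\[
   p:=id\otimes\phi_\mu:\;V\otimes L(\mu)\to V.
\]
This map commutes with $\n^-$, because $\phi_\mu$ vanishes on $\n^-L(\mu)$.

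\begin{Lemma}\label{lift}
Let $v\in V_\la$ and $\mu\in P^+$, such that $e_i^{\mu(h_i)+1}v=0$ for all $i\in I$. Then there is a vector $z\in V\otimes L(\mu)$ of weight $\la+\mu$ with $\n z=0$ and $p(z)=v$.
\end{Lemma}

\Proof The restricted dual $L':=\bigoplus_\nu (L(\mu)_\nu)^*$, with the contragredient action, is $L(\mu)$ twisted by the Chevalley involution. By (K1) it is the $\n$-module with generator $\phi_\mu$ and relations $e_i^{\mu(h_i)+1}\phi_\mu=0$. So there is a homomorphism of $\n$-modules $\psi:L'\to V$ with $\psi(\phi_\mu)=v$. It shifts weights by $\la+\mu$. It vanishes on almost all weight spaces, since $V$ has only finitely many weights above $\la$. Hence there is a vector $z$ of weight $\la+\mu$ with $\psi(\phi)=(id\otimes\phi)(z)$ for all $\phi\in L'$. The equivariance of $\psi$ means $\n z=0$.
\qed

Let $J\subseteq I$. Call a nonzero vector $v\in V_\la$ {\it $J$-primitive} if $e_jv=0$ for all $j\in J$. For such a vector and $j\in J$, the theory of $sl_2$ gives $\la(h_j)\geq 0$, with equality only if $f_jv=0$. Call $J$ {\it special} if it has no connected component of finite type. Let $e(J)\in Nat$ act on $V_\la$ by $1$ if $\la\in P_J$, and by $0$ otherwise. The empty set is special, and $e(\emptyset)=1$.

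\begin{Lemma}\label{special}
Let $J$ be special and $\mu\in P^+$.

(a) Let $v=f_{i_r}\cdots f_{i_1}v_\mu$ be nonzero, of weight $\la$. If $\la\in P_J$, then $v$ is $J$-primitive. If $\la\notin P_J$, then $v\in U(\n^-)v'$ for a $J$-primitive vector $v'$ whose weight is not in $P_J$.

(b) We have $e(J)\in\TD$. It vanishes on $L(\mu)$ if and only if $\mu\notin P_J$.
\end{Lemma}

\Proof By (K4) there is $c=\sum_{j\in J}c_jh_j$ with positive integers $c_j$, such that $\al_i(c)\leq0$ for $i\in J$. For $i\notin J$ this inequality is automatic. Put $v_s:=f_{i_s}\cdots f_{i_1}v_\mu$, and let $\la_s$ be its weight. Then
\[
  0\leq\mu(c)=\la_0(c)\leq\la_1(c)\leq\cdots\leq\la_r(c)=\la(c).
\]

To (a): The vector $v_\mu$ is $J$-primitive. If $s<r$ and $v_s$ is $J$-primitive with $\la_s\in P_J$, then $f_jv_s=0$ for all $j\in J$. Hence $i_{s+1}\notin J$, and $v_{s+1}$ is again $J$-primitive. This leaves two cases. In the first, $v$ is $J$-primitive and $\la\in P_J$. In the second, some $v_s$ is $J$-primitive with $\la_s\notin P_J$. Then $\la(c)\geq\la_s(c)>0$, so $\la\notin P_J$.

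To (b): We have just seen that every $\la\in X\cap P$ satisfies $\la(c)\geq0$, with equality exactly if $\la\in P_J$. So the characteristic function of $P_J$ is multiplicative on $X\cap P$. The second claim follows from $\la(c)\geq\mu(c)$.
\qed

\section{Contractions of the Casimir operator}\label{cas}

Choose a basis $(b_\tau)$ of $\g$ consisting of root vectors and elements of $\h$. Let $(b^\tau)$ be the dual basis with respect to $\iB{\;}{\;}$. For modules $V$, $V'$ the sum
\[
   \Omega:=\sum_\tau b_\tau\otimes b^\tau
\]
is finite on every vector of $V\otimes V'$. By the definition of the Casimir operator we have $2\Omega=C_{V\otimes V'}-C_V\otimes id-id\otimes C_{V'}$. By (K3), $\Omega$ is a homomorphism of modules. Therefore it commutes with every element of $Nat$.

For $v\in V$ and $\phi\in V^*$ put
\[
   \omega(\phi,v):=\sum_\tau\phi(b_\tau v)\,b^\tau .
\]
Almost all $b_\tau\in\n$ kill $v$, so only finitely many $b^\tau\in\n^-$ occur. Thus $\omega(\phi,v)\in\g_f$. From the definition we read off that $\omega(\phi_\La,v_\La)=\La^\sharp$, and that
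\begin{equation}\label{borel}
  \omega(\phi,v)\in\la^\sharp+\n_f\quad\mbox{ if }\quad\phi(\n v)=0\;\mbox{ and }\;\phi(hv)=\la(h)\mbox{ for all }h\in\h.
\end{equation}

\begin{Proposition}\label{key}
Let $v\in V$ and $\phi\in V^*$. For $m\in M$ and $x\in Lie(M)$ we have in $Nat$
\begin{eqnarray}
   \omega(\phi,mv)\,m&=&m\,\omega(\phi m,v),\label{keym}\\
   {[\,\omega(\phi,v),\,x\,]}&=&\omega(\phi x,v)-\omega(\phi,xv).\label{keyx}
\end{eqnarray}
\end{Proposition}

\Proof For every vector $v'$ of a module $V'$ we have $(\phi\otimes id)\,\Omega(v\otimes v')=\omega(\phi,v)v'$. Now apply $\phi\otimes id$ to the equations
\begin{eqnarray*}
  \Omega(mv\otimes mv')&=&(m\otimes m)\,\Omega(v\otimes v'),\\
  \Omega(xv\otimes v'+v\otimes xv')&=&(x\otimes id+id\otimes x)\,\Omega(v\otimes v').
\end{eqnarray*}
\qed

We combine this with the Jordan decomposition in $\h\oplus\n_f$.

\begin{Lemma}\label{jordan}
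Let $h\in\h$ and $x\in\n_f$. There are $u\in U_f$ and $y\in\n_f$ with $u(h+x)u^{-1}=h+y$ and $[h,y]=0$.
\end{Lemma}

\Proof Let $u=\exp(\xi)$ with $\xi=\sum_\al\xi_\al\in\n_f$. Then $u(h+x)u^{-1}=\exp(ad\,\xi)(h+x)$ lies in $h+\n_f$. Its component in $\g_\al$ is $r_\al-\al(h)\xi_\al$, where $r_\al$ depends only on $h$, $x$, and the $\xi_\beta$ with $\beta$ of smaller height than $\al$. By induction on the height, choose $\xi_\al:=r_\al/\al(h)$ if $\al(h)\neq0$, and $\xi_\al:=0$ otherwise.
\qed

\begin{Proposition}\label{move}
Let $m\in M$ and $\La\in P^+$ with $m_{L(\La)}\neq0$. Then $G_fmG_f$ contains an element which commutes with $\La^\sharp$ and does not kill $v_\La$.
\end{Proposition}

\Proof By (\ref{span}) the orbit $Gv_\La$ spans $L(\La)$. Multiplying $m$ from the right by an element of $G$, we may assume $mv_\La\neq0$. The replacements below preserve this property, because $U_f$ fixes $v_\La$.

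Let $\la$ be minimal among the finitely many weights which occur in $mv_\La$. Choose $\phi\in L(\La)^*$ with $\phi(mv_\La)=1$ which vanishes on all weight spaces other than $L(\La)_\la$. By minimality, $\phi(\n\, mv_\La)=0$. So (\ref{borel}) applies to the pair $(\phi,mv_\La)$ with the weight $\la$. It also applies to the pair $(\phi m,v_\La)$ with the weight $\La$. Hence (\ref{keym}) takes the form
\[
   (\la^\sharp+y)\,m=m\,(\La^\sharp+y')\quad\mbox{ with }\quad y,\,y'\in\n_f.
\]
By Lemma \ref{jordan}, after replacing $m$ by an element of $U_fmU_f$, we may assume $[\la^\sharp,y]=0$ and $[\La^\sharp,y']=0$. Since $y$ and $y'$ are locally nilpotent, the generalized eigenspaces of $\la^\sharp+y$ and $\La^\sharp+y'$ on any module are the eigenspaces of $\la^\sharp$ and $\La^\sharp$. An intertwining map respects generalized eigenspaces. Therefore
\begin{equation}\label{inter}
   \la^\sharp\, m=m\,\La^\sharp.
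\end{equation}
For $w\in\We$ we have $n_w\la^\sharp=(w\la)^\sharp n_w$ by (K2). Replacing $m$ by $n_wm$ and $\la$ by $w\la$, we may assume in (\ref{inter}) that $\la$ is a dominant weight of $L(\La)$.

It remains to show $\la=\La$. By (\ref{inter}), $mv_\La$ is an eigenvector of $\la^\sharp$ with eigenvalue $\iB{\La}{\La}$. So some weight $\nu$ of $L(\La)$ satisfies $\iB{\la}{\nu}=\iB{\La}{\La}$. As in \cite{K}, Proposition 11.4, we write this as
\[
   \iB{\La}{\La-\la}+\iB{\la}{\La-\nu}=0.
\]
The second summand is a nonnegative rational number, since $\la$ is dominant and $\nu\leq\La$. By Lemma \ref{top} (a) the first is positive unless $\la=\La$.
\qed

\section{The Tannaka monoid of $\Oi$ with full duals}\label{main}

\subsection{The Tannaka monoid}

\begin{Theorem}\label{monoid}
The monoid $M$ is generated by $U_f$, the groups $U_\al$ with $\al\in\Delta_{re}^-$, and $\TD$. More precisely, there is a disjoint decomposition
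\[
   M=\bigcup_{J\;\mathrm{special}}G_f\,e(J)\,G_f.
\]
\end{Theorem}

\Proof The first claim follows from the second, since $T$ and the $e(J)$ lie in $\TD$, and $U_\al\subseteq U_f$ for $\al\in\Delta_{re}^+$. All elements of a double coset vanish on the same modules. So Lemma \ref{special} (b) shows that the union is disjoint and contained in $M$.

Let $m\in M$. Since $m_{L(0)}\neq 0$, there are weights $\La\in P^+$ with $m_{L(\La)}\neq0$. Choose one for which $J:=J(\La)$ is minimal. Then
\begin{equation}\label{zero}
   m_{L(\mu)}=0\quad\mbox{ for all }\mu\in P^+\mbox{ with }J(\mu)\subsetneq J.
\end{equation}
We show that $J$ is special and $e(J)\in G_fmG_f$.\medskip

(a) We first normalize $m$. By Proposition \ref{move} we may assume that $m$ commutes with $\La^\sharp$ and $mv_\La\neq0$. Lemma \ref{top} (b) gives a function $\theta:P_J^+\to\F$ with $\theta(\La)\neq0$. It is multiplicative, because $v_\mu\otimes v_{\mu'}$ generates a copy of $L(\mu+\mu')$. For $\mu\in P_J^+$ and large $N$ we have $N\La-\mu\in P_J^+$, and $\theta(\mu)\theta(N\La-\mu)=\theta(\La)^N\neq0$. Hence $\theta$ extends to a character of $P_J$, and further to a character $\chi$ of $P$. Replacing $m$ by $t(\chi)^{-1}m$ we get
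\begin{equation}\label{one}
   mv_\mu=v_\mu\quad\mbox{ and }\quad\phi_\mu m=\phi_\mu\quad\mbox{ for all }\mu\in P_J^+.
\end{equation}

(b) Let $v\in V_\la$ be $J$-primitive. We claim
\begin{equation}\label{dich}
   mv=v\;\mbox{ if }\la\in P_J,\qquad m\,U(\n^-)v=0\;\mbox{ if }\la\notin P_J.
\end{equation}
Take $\mu=N\La$ with $N$ so large that Lemma \ref{lift} applies to $v$, and that $(\la+\mu)(h_i)>0$ for $i\notin J$. We obtain $v=p(z)$, where $z$ is the highest weight vector of a submodule $U(\n^-)z\cong L(\la+\mu)$ of $V\otimes L(\mu)$. The map $p$ commutes with $m$, because $\phi_\mu m=\phi_\mu$. If $\la\in P_J$, then $mz=z$ by (\ref{one}). If $\la\notin P_J$, then $J(\la+\mu)\subsetneq J$, and $m\,U(\n^-)z=0$ by (\ref{zero}). Applying $p$ gives (\ref{dich}).\medskip

(c) Suppose that $J$ has a component $K$ of finite type. Choose $k\in K$ and put $\mu:=\La+\La_k$. The space $E:=U(\g_K)v_\mu$ is an integrable highest weight module of $\g_K$, so it has finite dimension $d\geq1$. It is $\h$-stable, and it is killed by $e_j$ and $h_j$ for $j\in J\setminus K$. The line $\bigwedge^dE\subseteq L(\mu)^{\otimes d}$ is in addition killed by the simple Lie algebra $\g_K$. So it is spanned by a $J$-primitive vector with weight in $P_J$, which $m$ fixes by (\ref{dich}). But $m$ vanishes on $L(\mu)$ by (\ref{zero}), hence on $L(\mu)^{\otimes d}$. This contradiction shows that $J$ is special.\medskip

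(d) By Lemma \ref{special} (a) and (\ref{dich}), the elements $m$ and $e(J)$ agree on all vectors $f_{i_r}\cdots f_{i_1}v_\mu$, $\mu\in P^+$. These span the modules $L(\mu)$. Therefore $m=e(J)$.
\qed

\begin{Remark}\rm
The monoid $\widehat{G_f}$ of \cite{M2} is generated by $G_f$ and the projections $e(R)\in\TD$ given by the characteristic functions of the faces $R$ of $X$. For special $J$, our $e(J)$ is the projection denoted there by $e(R(J))$. So the theorem also shows that (\ref{nat}) identifies $M$ with $\widehat{G_f}$.
\end{Remark}

\subsection{The unit group and the matrix coefficients}
The elements of $Nat$ preserve submodules. By (\ref{span}) this gives:
\begin{equation}\label{dense}
  \mbox{If $f_{\phi v}$ vanishes on $G$, then $\phi(av)=0$ for all $a\in Nat$.}
\end{equation}

\begin{Corollary}\label{units}
(a) The unit group $M^\times$ is the formal Kac-Moody group $G_f$. It is Zariski open.

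(b) The minimal Kac-Moody group $G$, and hence also $G_f$, is Zariski dense in $M$.
\end{Corollary}

\Proof To (a): The set $D:=\{m\in M\mid m_{L(\rho)}\neq0\}$ is open, and $G_f\subseteq M^\times\subseteq D$. For special $J\neq\emptyset$ the element $e(J)$ vanishes on $L(\rho)$ by Lemma \ref{special} (b). Theorem \ref{monoid} gives $D\subseteq G_f$.

To (b): By (\ref{dense}), a function of $\F[M]$ which vanishes on $G$ vanishes on $M$.
\qed

\begin{Remark}\rm
This also gives the Peter-Weyl decomposition of \cite{M4}, Theorem 4.8. The map $\bigoplus_{\La\in P^+}L(\La)^*\otimes L(\La)\to\F[M]$, $\phi\otimes v\mapsto f_{\phi v}$, is surjective by (K1). By (\ref{dense}) an element of its kernel pairs to zero with all of $Nat$, so it is zero by (\ref{nat}).
\end{Remark}

\subsection{The Lie algebra}

\begin{Theorem}\label{lie}
The Lie algebra $Lie(M)$ is the formal Kac-Moody algebra $\g_f$.
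\end{Theorem}

\Proof The difference of two matrix coefficients is a matrix coefficient of a direct sum. So by (\ref{dense}) the function $\delta_x$ is well defined for every $x\in Nat$. It follows that $\g_f\subseteq Lie(M)$.

Let $x\in Lie(M)$. We subtract elements of $\g_f$ from $x$ until we reach zero. Equation (\ref{keyx}) for $\phi_\rho$ and $v_\rho$ reads
\[
   [\rho^\sharp,x]=\omega(\phi_\rho x,v_\rho)-\omega(\phi_\rho,xv_\rho).
\]
Both terms on the right lie in $\g_f$ and have the $\h$-component $\phi_\rho(xv_\rho)\rho^\sharp$. Hence $[\rho^\sharp,x]\in\n^-\oplus\n_f$. On this space $ad\,\rho^\sharp$ is bijective, since $\iB{\rho}{\al}\neq0$ for all roots $\al$. After subtracting an element of $\n^-\oplus\n_f$ we may assume that $x$ commutes with $\rho^\sharp$.

Now Lemma \ref{top} (b) gives a function $\theta:P^+\to\F$. Applying $x$ to $v_\mu\otimes v_{\mu'}$ shows that it is additive. So it is the restriction of an element of $Hom(P,\F)=\h$. After subtracting this element we have $xv_\mu=0$ and $\phi_\mu x=0$ for all $\mu\in P^+$.

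Let $v$ be any weight vector of a module. Lemma \ref{lift}, with $\mu$ a large multiple of $\rho$, gives $v=p(z)$ for a highest weight vector $z$. We have $xz=0$, and $p$ commutes with $x$ because $\phi_\mu x=0$. Therefore $xv=p(xz)=0$. This shows $x=0$.
\qed

\end{document}
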